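\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{hypo}{Hypothesis}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A short proof that the relativistic diffusion in a Robertson--Walker space-time converges to the causal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
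Angst proved that the relativistic diffusion in a Robertson--Walker space-time converges almost surely to a point of the causal boundary, and he identified this point. We derive both facts from four explicit drift inequalities and the convergence of local martingales that are bounded below. The main step uses only the convexity of the squared distance in the fiber. It therefore treats flat and hyperbolic fibers together, and applies to every Cartan--Hadamard fiber.
\end{abstract}

\section{Introduction}

Dudley \cite{Dud66} constructed a Lorentz-covariant random motion in Minkowski space-time by integrating a Brownian motion on the hyperboloid of velocities. Franchi and Le Jan \cite{FLJ07} defined its analogue $(\xi_s,\dot\xi_s)$ on the future unit tangent bundle $T^1_+\MM$ of any Lorentz manifold. A basic question about this \emph{relativistic diffusion} is where its paths end.

\medskip
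In Minkowski space-time they end at a random point of null infinity, see Bailleul \cite{Bai08} and Bailleul and Raugi \cite{BR10}. Angst \cite{Ang16} answered the question for Robertson--Walker (RW) space-times, and Angst and Tardif \cite{AT20} went on to compute the Poisson boundary in the expanding case. This note gives a short proof of the main theorem of \cite{Ang16}, including the identification of the limit.

\begin{thmintro}[see Theorem \ref{thm.main} below]
Let $\MM=(0,T)\times_\alpha M$ be a RW space-time. Almost surely, $\xi_s$ converges to a point $\xi_\infty$ of the future causal boundary as $s$ tends to the explosion time. Under the hypotheses on $\alpha$ recalled in Section \ref{sec.RW}, the limit is timelike infinity $i^+$ if and only if $M=\Sp^d$ and $\int^T dt/\alpha(t)=+\infty$.
\end{thmintro}

The first assertion is soft once the lifetime is understood, since every inextendible timelike curve defines a boundary point. It is proved in this way in \cite{Ang16}. Most of the work lies in the second assertion: when the horizon is infinite and $M=\R^d$ or $\Hy^d$, the path must be shown to stay a bounded distance behind a light signal sent from its starting point. In \cite{Ang16}, growth rates for the temporal process $(t_s,\dot t_s)$ are first obtained from comparison theorems and the ergodic theorem. The flat case is then settled by two applications of the law of the iterated logarithm, and the hyperbolic case by a separate analysis in polar coordinates.

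\medskip
None of these steps is needed here. Let $\eta$ be the conformal time, $r$ the distance in $M$ to the starting point, and $\Theta$ the direction of motion. The lag behind the light signal is $\eta-r$, and it is at most
\[
D:=\eta-r\,\langle\nabla r,\Theta\rangle .
\]
In nonpositive curvature, the convexity of $r^2/2$ cancels the leading term in the drift of $D$. What remains is integrable, as one sees from the drifts of two other functions, the inverse momentum and $t\,\dot t^{-3/2}$. A fourth function, $\log\dot t$, controls the lifetime.

\medskip
Several ingredients are borrowed. The convergence lemma is the continuous-time form of that of Robbins and Siegmund \cite{RS71}. The lifetime argument is a variant of the one of Bailleul and Franchi \cite{BF12}, who use $\dot t$ as a Lyapunov function. The description of boundary points by Busemann functions comes from \cite{Har01,AF07}, and the momentum variable from \cite{Ang16}. Differentiating $\langle\nabla f,\Theta\rangle$ for a convex $f$ is the classical virial argument. We have not found the functions $D$ and $t\,\dot t^{-3/2}$ in earlier work on this diffusion.

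\medskip
Section \ref{sec.back} fixes the setting, Section \ref{sec.results} states the results and Section \ref{sec.proofs} proves them. The proof of the theorem is complete at the end of Section \ref{sec.spatial}, and the last two subsections are complements. No result of \cite{Ang16} is used, and references to that paper follow the numbering of its arXiv version.

\section{Geometrical and probabilistic background}\label{sec.back}

\subsection{Robertson--Walker space-times}\label{sec.RW}

Throughout, $(M,h)$ is a complete connected Riemannian manifold of dimension $d\ge3$, with scalar product $\langle\cdot,\cdot\rangle$, and $\alpha$ is a positive $C^2$ function on $(0,T)$, where $T\le+\infty$. We write $\MM=(0,T)\times_\alpha M$ for the product with the metric $-dt^2+\alpha^2(t)h$. It is a RW space-time when $M$ is $\R^d$, $\Hy^d$ or $\Sp^d$. Given a base point $(t_0,x_0)$, set
\[
H:=\frac{\alpha'}{\alpha},\qquad \eta(t):=\int_{t_0}^t\frac{du}{\alpha(u)},\qquad I_+(\alpha):=\eta(T^-),\qquad r:=\dist(x_0,\cdot).
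\]
The horizon is called finite or infinite according to the value of $I_+(\alpha)$. The warping functions studied in \cite{Ang16} are the following.

\begin{hypo}\label{hyp.1}
The function $H$ is nonincreasing, and one of the following holds.
\begin{enumerate}[(a)]
\item Big Crunch: $T<+\infty$, $\alpha(0^+)=\alpha(T^-)=0$ and $H(T^-)=-\infty$.
\item Expansion: $T=+\infty$ and $H\ge0$. With $H_\infty:=\lim H$ and $F(t):=\int_1^t\alpha$, the growth of $\alpha$ is either exponential ($H_\infty>0$), subexponential ($H_\infty=0$ and $\log\alpha/\log F\to1$), or at most polynomial ($H_\infty=0$ and $\limsup\log\alpha/\log F<1$).
\end{enumerate}
\end{hypo}

A further condition imposed in \cite{Ang16} on subexponential growth plays no role here. The requirement that $\alpha$ belong to one of the three growth classes is tacit in \cite{Ang16} and explicit in \cite[Section 1.2.2]{AT20}; see Remark \ref{rem.gap}. Our proof uses no hypothesis on $\alpha$, except in one case, where the following suffices.

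\begin{hypo}\label{hyp.2}
One of the following holds.
\begin{enumerate}[(a)]
\item $T<+\infty$ and $\alpha$ is nonincreasing near $T$.
\item $T=+\infty$, $H\ge0$ and $\int^{+\infty}tH(t)^{5/2}dt<+\infty$.
\end{enumerate}
\end{hypo}

\begin{lemma}\label{lem.hyp}
If $I_+(\alpha)=+\infty$, then Hypothesis \ref{hyp.1} implies Hypothesis \ref{hyp.2}.
\end{lemma}

\begin{proof}
This is clear for a Big Crunch. For exponential or subexponential growth, $\alpha\ge F^{3/4}$ eventually, so $1/\alpha\le F'F^{-3/2}$ is integrable at infinity, which is excluded. Hence $\alpha\le F^\gamma\le(t\alpha)^\gamma$ for some $\gamma\in(0,1)$ and all large $t$. As $H$ is nonincreasing, $(t-1)H(t)\le\log(\alpha(t)/\alpha(1))=O(\log t)$, and (b) follows.
\end{proof}

The future causal boundary $\partial\MM_c^+$ consists of the pasts of future-inextendible timelike curves \cite{GKP72}. An event is identified with its own past, and an increasing family of pasts converges to its union. The point $i^+$ is the past equal to all of $\MM$. Since the metric is conformal to $-d\eta^2+h$, the past of $(t',x')$ is
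\begin{equation}\label{eq.past}
\{(t,x)\in\MM:\ \eta(t)<\eta(t')-\dist(x,x')\},
\end{equation}
see \cite[Sections 2 and 3]{AF07}. If $I_+(\alpha)<+\infty$, the same formula with $t'=T$ defines a boundary point, denoted by $(T,x')$.

We use two standard facts about a Cartan--Hadamard manifold $M$, that is, a simply connected one with nonpositive sectional curvature. First, $f:=r^2/2$ is smooth, with
\begin{equation}\label{eq.hess}
|\nabla f|=r,\qquad \Hess f\ge h .
\end{equation}
Second, $M$ is compactified by its sphere at infinity $M(\infty)$, and $y_n\to\theta\in M(\infty)$ if and only if $\dist(\cdot,y_n)-r(y_n)$ converges pointwise to the Busemann function $\beta_\theta$ \cite[Chapter II.8]{BH99}. For $\R^d$ and $\Hy^d\subset\R^{1,d}$, with $x_0$ at the origin, $M(\infty)=\Sp^{d-1}$ and, respectively,
\begin{equation}\label{eq.buse}
\beta_\theta(x)=-x\cdot\theta,\qquad \beta_\theta(x^0,\vec x)=\log(x^0-\vec x\cdot\theta).
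\end{equation}

\subsection{The relativistic diffusion in Robertson--Walker space-times}

Fix $\sigma>0$. The relativistic diffusion $Z_s=(\xi_s,\dot\xi_s)=(t_s,x_s,\dot t_s,\dot x_s)$ on $T^1_+\MM$ has generator
$\LL=\LL_0+\frac{\sigma^2}2\Delta_{\mathcal V}$, where $\LL_0$ generates the geodesic flow and $\Delta_{\mathcal V}$ is the Laplacian of the hyperbolic space $T^1_{+,\xi}\MM$ \cite{FLJ07}. Its coefficients are locally Lipschitz, so it is uniquely defined up to an explosion time $\tau\in(0,+\infty]$, and on $\{\tau<+\infty\}$ it leaves every compact set. We take $\xi_0=(t_0,x_0)$ as base point and write $\eta_s=\eta(t_s)$, $r_s=r(x_s)$, and so on.

Define the rapidity $\rho\ge0$, the direction $\Theta\in T^1_xM$ and the momentum $a$ by
\[
\dot t=\cosh\rho,\qquad \dot x=\frac{\sinh\rho}{\alpha(t)}\,\Theta,\qquad a:=\alpha(t)\sinh\rho .
\]
Along a geodesic of $\MM$, the vector $\alpha^2\dot x=a\Theta$ is parallel in $M$. So $\Theta$ is parallel and $a$ is constant, which gives $\dot\rho=-H\sinh\rho$. Moreover, $(\rho,\Theta)$ are polar coordinates on $T^1_{+,\xi}\MM$. Hence, on $\{\rho>0\}$,
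\begin{equation}\label{eq.gen}
\LL=\cosh\rho\,\partial_t-H\sinh\rho\,\partial_\rho+\frac{\sinh\rho}{\alpha}\,X
+\frac{\sigma^2}{2}\Big(\partial_\rho^2+(d-1)\coth\rho\,\partial_\rho+\frac{\Delta_\Theta}{\sinh^2\rho}\Big),
\end{equation}
where $X$ generates the geodesic flow of $T^1M$ and $\Delta_\Theta$ is the Laplacian of the sphere $T^1_xM$. On functions of $(t,\dot t)$ this reads, on all of $T^1_+\MM$ by continuity,
\begin{equation}\label{eq.gentemp}
\LL=\dot t\,\partial_t+\Big(\frac{d\sigma^2}{2}\,\dot t-H(\dot t^2-1)\Big)\partial_{\dot t}+\frac{\sigma^2}{2}(\dot t^2-1)\,\partial_{\dot t}^2 .
\end{equation}
Finally $|\dot x_s|<\dot\eta_s$, so that
\begin{equation}\label{eq.cone}
\dist(x_u,x_s)<\eta_s-\eta_u\qquad\text{for }0\le u<s<\tau .
\end{equation}

\section{Statement of the results}\label{sec.results}

\subsection{Lifetime}

\begin{prop}\label{pro.life}
Almost surely $t_s\to T$ as $s\to\tau$. The time $\tau$ is finite if $T<+\infty$, and it is almost surely infinite if $T=+\infty$ and $H\ge0$.
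\end{prop}

\subsection{Convergence towards the causal boundary}

\begin{thm}\label{thm.main}
For any $M$ and $\alpha$ as in Section \ref{sec.RW} and any starting point, almost surely, $\xi_s$ converges to a point $\xi_\infty\in\partial\MM_c^+$ as $s\to\tau$. The limit is described as follows.
\begin{enumerate}[i)]
\item If $I_+(\alpha)<+\infty$, then $x_s$ converges to a point $x_\infty\in M$, and $\xi_\infty=(T,x_\infty)$.
\item If $I_+(\alpha)=+\infty$ and $M$ is compact, then $\xi_\infty=i^+$.
\item If $I_+(\alpha)=+\infty$, $M$ is a Cartan--Hadamard manifold, and Hypothesis \ref{hyp.1} or \ref{hyp.2} holds, then $\xi_\infty\ne i^+$. More precisely, there are random $\theta_\infty\in M(\infty)$ and $\delta_\infty\in(0,+\infty)$ such that
\[
x_s\to\theta_\infty,\qquad \eta_s-r_s\to\delta_\infty,\qquad \eta_s+\beta_{\theta_\infty}(x_s)\to\delta_\infty,
\]
and $\xi_\infty=\{(t,x)\in\MM:\ \eta(t)+\beta_{\theta_\infty}(x)<\delta_\infty\}$.
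\end{enumerate}
\end{thm}

The first assertion contains Theorem 3.1 of \cite{Ang16}. In view of \eqref{eq.buse}, the three points contain the descriptions of the limit in Propositions 4.6--4.8 there. Point iii) also covers a Big Crunch with infinite horizon, whereas Propositions 4.7 and 4.8 there take $T=+\infty$.

\begin{rem}\label{rem.gap}
Read literally, the numbered hypotheses of \cite{Ang16} allow expanding warping functions that lie in none of the three growth classes. The first assertion of Theorem \ref{thm.main} holds for these too. Point iii) does not extend to all of them, as the next proposition shows. So the growth classes cannot simply be deleted from Hypothesis \ref{hyp.1}.
\end{rem}

\begin{prop}\label{pro.example}
There is a smooth, increasing, log-concave function $\alpha$ on $(0,+\infty)$ with $I_+(\alpha)=+\infty$ such that, for $M=\R^d$, almost surely $\xi_\infty=i^+$.
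\end{prop}

\subsection{Asymptotic behavior of the derivative}

The same estimates give the behavior of $\Theta_s=\dot x_s/|\dot x_s|$ when the horizon is infinite, which is Theorem 3.4 of \cite{Ang16}. We do not treat Theorems 3.2 and 3.3 there, on the recurrence or transience of the tangent vector, which are separate results.

\begin{cor}\label{cor.dir}
Suppose that $I_+(\alpha)=+\infty$ and that Hypothesis \ref{hyp.1} or \ref{hyp.2} holds. Almost surely, as $s\to\tau$:
\begin{enumerate}[i)]
\item if $M=\R^d$, then $\Theta_s\to\theta_\infty$;
\item if $M=\Hy^d\subset\R^{1,d}$, then $\Theta_s/x^0_s\to(1,\theta_\infty)$;
\item if $M=\Sp^d\subset\R^{d+1}$, there is a random orthonormal pair $(e_1,e_2)$ such that
\[
x_s=e_1\cos\eta_s+e_2\sin\eta_s+o(1),\qquad \Theta_s=-e_1\sin\eta_s+e_2\cos\eta_s+o(1).
\]
\end{enumerate}
\end{cor}

\section{Proofs of the results}\label{sec.proofs}

Each of the four estimates below is an application of the following lemma.

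\begin{lemma}\label{lem.RS}
Let $\varphi$ be a $C^2$ function on an open set $U\subset T^1_+\MM$, let $s_0\ge0$, and put $\zeta:=\tau\wedge\inf\{s\ge s_0:Z_s\notin U\}$. Suppose that, for $s_0\le s<\zeta$,
\[
\varphi(Z_s)\ge0\qquad\text{and}\qquad \LL\varphi(Z_s)\le p_s-q_s,
\]
where $p$ and $q$ are nonnegative continuous processes. Then, almost surely on the event $\{s_0<\zeta,\ \int_{s_0}^\zeta p_s\,ds<+\infty\}$, the process $\varphi(Z_s)$ has a finite limit as $s\to\zeta$, and $\int_{s_0}^\zeta q_s\,ds<+\infty$.
\end{lemma}

\begin{proof}
It\^o's formula gives a continuous local martingale $N$ on $[s_0,\zeta)$ such that
\[
\varphi(Z_s)+\int_{s_0}^s\big(p_u-\LL\varphi(Z_u)\big)du=\varphi(Z_{s_0})+\int_{s_0}^sp_u\,du+N_s .
\]
Both terms on the left are nonnegative, so $N$ is bounded below on the given event. Being a time-changed Brownian motion \cite[Chapter V, \S1]{RY99}, $N$ then has a finite limit, and so has the left side. The integral on the left is thus nondecreasing and bounded, so each of the two terms converges. That integral dominates $\int_{s_0}^sq_u\,du$.
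\end{proof}

\subsection{Lifetime of the process}

\begin{proof}[Proof of Proposition \ref{pro.life}]
Put $H^-:=\max(-H,0)$ and $t_\tau:=\lim_{s\to\tau}t_s$. Since $\dot t\ge1$, we have $\tau\le t_\tau-t_0$. By \eqref{eq.gentemp},
\begin{equation}\label{eq.log}
\LL\log\dot t=-H\big(\dot t-\dot t^{-1}\big)+\frac{\sigma^2}2\big(d-1+\dot t^{-2}\big)\le H^-\,\dot t+\frac{d\sigma^2}{2}.
\end{equation}
So by Lemma \ref{lem.RS}, $\dot t_s$ is almost surely bounded on the event $\{\tau<+\infty,\ \int_{t_0}^{t_\tau}H^-(t)\,dt<+\infty\}$.

This event contains $\{t_\tau<T\}$, on which $x_s$ is also bounded, by \eqref{eq.cone}. There $Z$ would explode in finite time while staying in a compact set, so $t_\tau=T$ almost surely. If $T=+\infty$ and $H\ge0$, then on $\{\tau<+\infty\}$ the derivative $\dot t_s$ is bounded, which contradicts $t_\tau=+\infty$.
\end{proof}

\subsection{Two estimates on the temporal process}

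The process $\dot t_s$ cannot equal $1$ on a whole interval, since at $\dot t=1$ its diffusion coefficient vanishes and its drift is $d\sigma^2/2>0$. Hence the events $\{s_0<\tau,\ \rho_{s_0}>0\}$, for rational $s_0>0$, cover the probability space up to a null set. From now on we fix $s_0$ and work on one of these events.

\begin{lemma}\label{lem.a}
Almost surely, $1/a_s$ is bounded and integrable on $[s_0,\tau)$. In particular $\rho_s>0$ on this interval.
\end{lemma}

\begin{proof}
As $a$ is constant along geodesics and $d\ge3$, formula \eqref{eq.gen} gives, on $U=\{\rho>0\}$,
\[
\LL\,\frac1a=-\frac{\sigma^2}{2a}\Big(d-2+\frac{d-3}{\sinh^2\rho}\Big)\le-\frac{\sigma^2}{2a}.
\]
By Lemma \ref{lem.RS} with $p=0$, the process $1/a_s$ is bounded and integrable on $[s_0,\zeta)$. Its boundedness forces $\zeta=\tau$.
\end{proof}

\begin{lemma}\label{lem.V}
Under Hypothesis \ref{hyp.2}, almost surely $\displaystyle\int_{s_0}^\tau\frac{\eta_s}{\sinh^2\rho_s}\,ds<+\infty$.
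\end{lemma}

\begin{proof}
(a) Let $\alpha$ be nonincreasing on $[t_1,T)$, with $t_1\ge t_0$. On this interval $\eta\alpha\le\eta(t_1)\alpha(t_1)+T$, so $\eta\alpha^2$ is bounded on $[t_0,T)$. The integrand equals $\eta\alpha^2/a^2$, and Lemma \ref{lem.a} concludes.

(b) Put $V:=t\,\dot t^{-3/2}$, $A:=1+\frac32tH$ and $\kappa:=3\sigma^2/16$. Since $H\ge0$ and $d\ge3$, formula \eqref{eq.gentemp} gives
\[
\LL V\le A\,\dot t^{-1/2}-\frac{3\sigma^2}{4}\Big(d-\frac52\Big)V\le A\,\dot t^{-1/2}-2\kappa V .
\]
Therefore
\[
\LL V+\kappa V\le\dot t^{-3/2}\,(A\dot t-\kappa t)\le\psi(t)\,\dot t,\qquad\text{where }\psi:=A^{5/2}(\kappa t)^{-3/2}.
\]
For the last inequality, note that either $A\dot t\le\kappa t$ or $\dot t^{-3/2}\le(A/\kappa t)^{3/2}$. Now $\psi=O(t^{-3/2}+tH^{5/2})$, so
\[
\int_0^\tau\psi(t_s)\,\dot t_s\,ds=\int_{t_0}^{+\infty}\psi(t)\,dt<+\infty .
\]
By Lemma \ref{lem.RS}, $V_s$ is bounded and integrable on $[0,\tau)$. As $t_s\to+\infty$, boundedness gives $\dot t_s\to+\infty$, so that eventually $\sinh^2\rho_s=\dot t_s^2-1\ge\dot t_s^{3/2}$. Also $\eta(t)\le t/\alpha(t_0)$. The integrand is thus continuous on $[s_0,\tau)$ and eventually at most $V_s/\alpha(t_0)$.
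\end{proof}

\subsection{Convergence to the causal boundary}\label{sec.spatial}

The next lemma is the only place where the curvature of the fiber enters an estimate.

\begin{lemma}\label{lem.D}
Let $M$ be a Cartan--Hadamard manifold, $f=r^2/2$ and $D:=\eta(t)-\langle\nabla f,\Theta\rangle$. Under Hypothesis \ref{hyp.2}, almost surely, $D_s$ is bounded on $[s_0,\tau)$, and hence so is $\eta_s-r_s$.
\end{lemma}

\begin{proof}
Along the path, $\langle\nabla f,\Theta\rangle\le r\le\eta$ by \eqref{eq.hess} and \eqref{eq.cone}, so $D_s\ge\eta_s-r_s\ge0$. We have
\[
X\langle\nabla f,\Theta\rangle=\Hess f(\Theta,\Theta)\ge1,\qquad \Delta_\Theta\langle\nabla f,\Theta\rangle=-(d-1)\langle\nabla f,\Theta\rangle,
\]
the second identity because the function is linear in $\Theta$. Along the path, \eqref{eq.gen} therefore gives
\[
\LL D\le\frac{\cosh\rho-\sinh\rho}{\alpha}+\frac{(d-1)\sigma^2}{2}\,\frac{\langle\nabla f,\Theta\rangle}{\sinh^2\rho}
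\le\frac1a+\frac{(d-1)\sigma^2}{2}\,\frac{\eta}{\sinh^2\rho},
\]
where we used $e^{-\rho}\le1/\sinh\rho$. The right side is integrable on $[s_0,\tau)$ by Lemmas \ref{lem.a} and \ref{lem.V}. Apply Lemma \ref{lem.RS} with $U=\{\rho>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Proposition \ref{pro.life}, the timelike curve $\xi$ is future-inextendible, so its past $\xi_\infty$ is a point of $\partial\MM_c^+$. By \eqref{eq.past}, the past of $\xi_s$ is $\{\eta(t)<b_s(x)\}$, where
\[
b_s(x):=\eta_s-\dist(x,x_s).
\]
By \eqref{eq.cone}, $b_s$ increases to a limit $b$. Hence $\xi_s\to\xi_\infty=\{\eta(t)<b(x)\}$, which is the first assertion.

i) By \eqref{eq.cone}, $x_s$ is Cauchy. It converges to some $x_\infty$, and $b=I_+(\alpha)-\dist(\cdot,x_\infty)$.

ii) Here $b_s\ge\eta_s-\operatorname{diam}M\to+\infty$, so $\xi_\infty=\MM=i^+$.

iii) By Lemmas \ref{lem.hyp} and \ref{lem.D}, $\delta_\infty:=b(x_0)=\lim(\eta_s-r_s)$ is finite, and it is positive by \eqref{eq.cone}. The rest is deterministic. Since $\eta_s\to+\infty$, also $r_s\to+\infty$. Moreover
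\[
\dist(\cdot,x_s)-r_s=b_s(x_0)-b_s\longrightarrow\delta_\infty-b .
\]
So $x_s$ has a single cluster point $\theta_\infty\in M(\infty)$, and $b=\delta_\infty-\beta_{\theta_\infty}$. This identifies $\xi_\infty$. Finally, $\beta_{\theta_\infty}\ge-r$ and $\eta_s=b_s(x_s)\le b(x_s)$, whence
\[
\eta_s-r_s\le\eta_s+\beta_{\theta_\infty}(x_s)\le\delta_\infty .
\]
The middle term therefore tends to $\delta_\infty$.
\end{proof}

\subsection{Proof of Corollary \ref{cor.dir}}

For i) and ii), move $x_0$ to the origin by an isometry, and let $\gamma_s$ be the angle between $\Theta_s$ and $\nabla r(x_s)$. Then $r_s(1-\cos\gamma_s)\le D_s$ is bounded and $r_s\to+\infty$, so $\gamma_s\to0$. In $\R^d$ this says that $\Theta_s-x_s/|x_s|\to0$. In $\Hy^d$, write $x_s=(\cosh r_s,\theta_s\sinh r_s)$. Then, for some unit vector $\omega_s\in\R^d$,
\[
\Theta_s=\cos\gamma_s\,(\sinh r_s,\theta_s\cosh r_s)+\sin\gamma_s\,(0,\omega_s),
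\]
and it suffices to divide by $x_s^0=\cosh r_s$.

For iii) we use a rotating frame, as in \cite{Ang16}. Let $\Phi:=e^{i\eta}(x+i\Theta)\in\mathbb C^{d+1}$. On the sphere $Xx=\Theta$ and $X\Theta=-x$, so
\[
\LL\Phi=i\,\frac{e^{-\rho}}{\alpha}\,\Phi-i\,\frac{(d-1)\sigma^2}{2\sinh^2\rho}\,e^{i\eta}\,\Theta .
\]
This is absolutely integrable along the path by Lemmas \ref{lem.a} and \ref{lem.V}, since $\eta_s\ge\eta_{s_0}>0$. Apply Lemma \ref{lem.RS} to $1+\varphi$, where $\varphi$ is any real coordinate of $\Phi$. It follows that $\Phi_s$ converges to some $e_1+ie_2$. The real and imaginary parts of $\Phi_s$ are orthonormal for every $s$, so $e_1$ and $e_2$ are too. \qed

\subsection{Proof of Proposition \ref{pro.example}}

We construct $H$ by induction and set $\alpha(t)=\exp\int_1^tH$. Start with $H=1$ on $(0,T_1]$, where $T_1=1$. Given $T_n$, let $H$ decrease smoothly on $[T_n,T_n+1]$ to $h_n:=1/(e\,\alpha(T_n))$, and keep this value until a time $T_{n+1}$. If it were kept forever, $\log\alpha$ would grow linearly, and we would have $\int_{T_n+1}^{+\infty}dt/\alpha=1/(h_n\alpha(T_n+1))\ge1$. So we can choose $T_{n+1}>T_n+1$ with
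\[
\int_{T_n}^{T_{n+1}}\frac{dt}{\alpha(t)}\ge\frac12\qquad\text{and}\qquad\log\alpha(T_{n+1})\ge n\,T_{n+1}^{2/3}.
\]
Then $\alpha$ is increasing and log-concave, $I_+(\alpha)=+\infty$, and $\tau=+\infty$ almost surely.

By \eqref{eq.log}, $\log(\alpha(t_s)\dot t_s)$ has drift at most $1+d\sigma^2/2$, and its bracket is at most $\sigma^2s$. Hence $\log\alpha(t_s)\le Cs$ for a constant $C$ and all large $s$. H\"older's inequality gives $s^3\le t_s^2\int_0^s\dot t_u^{-2}du$. At the time $s$ where $t_s=T_{n+1}$, with $n$ large, this integral is thus at least $(n/C)^3$. It follows that $\int_{s_0}^{+\infty}ds/\sinh^2\rho_s=+\infty$. By \eqref{eq.gen}, when $M=\R^d$ the process $\Theta_s$ is a spherical Brownian motion run with the clock $\sigma^2\int_{s_0}^sdu/\sinh^2\rho_u$. So almost surely every point of $\Sp^{d-1}$ is a cluster point of $\Theta_s$.

On the event $\{\xi_\infty\ne i^+\}$, the function $b$ is finite, and the deterministic part of the proof of Theorem \ref{thm.main} iii) shows that $x_s/|x_s|$ has a limit $\theta_\infty$. Let $Y:=\theta_\infty$ on this event and $Y:=0$ elsewhere. The variable $Y$ is invariant under time shifts and translations of $\R^d$, and equivariant under $O(d)$. So $m(z):=\mathbb E_z[Y]$ is fixed by every orthogonal map that fixes $\dot x$, and is therefore a multiple of $\dot x$. By the Markov property and martingale convergence, $m(Z_s)\to Y$ almost surely. On $\{Y\neq0\}$, the only possible cluster points of $\Theta_s$ are then $\pm Y$. Hence $Y=0$ almost surely. \qed

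\end{document}
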